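\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Non-round spheres of constant Levi curvature exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ST}{\mathcal{T}}

\begin{document}
\maketitle

\begin{abstract}
We construct infinitely many geometrically distinct immersed three-spheres of constant Levi curvature in $\C^2$, and immersed spheres of constant Levi mean curvature in every $\C^{n+1}$. Hopf's sphere theorem therefore has no analogue for the Levi curvature in any dimension.
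\end{abstract}

\section{Introduction}

\subsection{The Levi curvature}

Let $X:M^{2n+1}\to\C^{n+1}$, $n\ge1$, be a smooth immersion with unit normal $\nu$ and shape operator $S=d\nu$. Denote multiplication by $i$ by $J$. The Levi form is the Hermitian form
\[
L(v)=\tfrac12\big(\langle Sv,v\rangle+\langle SJv,Jv\rangle\big),\qquad v\in TM\cap JTM,
\]
and the mean of its $n$ eigenvalues is
\begin{equation}\label{eq:K}\tag{LC}
K=\frac1{2n}\big(\operatorname{tr}S-\langle SJ\nu,J\nu\rangle\big).
\end{equation}
For $n=1$ this is, up to normalisation, the \emph{Levi curvature} of Bedford--Gaveau \cite{BG} and Tomassini \cite{T}, and $K>0$ means that $X$ is strictly pseudoconvex. For $n\ge2$ it is the \emph{Levi mean curvature} (see \cite{ML}). A round sphere of radius $R$ has $K=1/R$.

Must a closed hypersurface with constant $K$ be a round sphere? The equation is degenerate elliptic, and reflection in a real hyperplane does not preserve it, so the classical methods do not apply directly. Positive answers are known under additional hypotheses (see \cite{HL06} for Reinhardt domains in $\C^2$ and \cite{HL08} for a class of Reinhardt domains in higher dimensions; \cite{Kl} and \cite{MMo} for assumptions on the second fundamental form and the Levi form; \cite{MM} and \cite{MT} for star-shaped domains with a curvature bound or with circular symmetry).

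For the mean curvature, the corresponding question has two classical forms. Alexandrov \cite{A} proved that closed embedded solutions are round. Hopf \cite{H} proved that immersed two-spheres in $\R^3$ are round, and his theorem fails in higher dimensions by work of Hsiang--Teng--Yu \cite{HTY} and Hsiang \cite{Hs}. For the Gauss--Kronecker curvature, by contrast, every closed immersed solution of dimension at least two is round. In $\C^2$ the Levi curvature is both the trace and the determinant of the Levi form, so either behaviour is conceivable. To our knowledge no closed non-round example in $\C^2$, immersed or embedded, was known. Here we answer Hopf's form of the question, in $\C^2$ and in all higher dimensions.

\subsection{Main results}

\subsection*{Fundamental arcs and reflection}

We call a hypersurface \emph{rotational} if it is generated by the action of $U(1)\times U(n)$ on $\C\times\C^n$ from a regular profile curve in the quadrant $\{x,y\ge0\}$. It is closed when the profile is either a closed curve in the open quadrant, or an arc in the open quadrant whose two ends meet the axes orthogonally, away from the origin. The construction has three steps.

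\begin{itemize}
\item We solve the problem in the limit where one axis of rotation is infinitely far away. This gives two base arcs, one for each axis, and they serve as barriers for the full problem.
\item We shoot from a point $(a,0)$. When $a$ is large, the profile turns through a large angle before it comes near the second axis.
\item We show that the number of turns can increase only by one at a time, and only at an arc which meets the second axis orthogonally. Such a \emph{fundamental arc} continues smoothly by reflection.
\end{itemize}

\smallskip
\noindent\textbf{Looped spheres.}
Each fundamental arc generates an immersed sphere, and every number of turns occurs.

\begin{theorem}\label{thm:main}
For all integers $n\ge1$ and $k\ge0$ there is a real analytic rotational immersion $X_k:\S^{2n+1}\to\C^{n+1}$ with $K\equiv1$, such that the smallest fibre of its Gauss map has exactly $4k+1$ points. In particular, no two of the $X_k$ are related by a similarity and a reparametrisation, and $X_k$ is not round for $k\ge1$. For $n=1$ every $X_k$ is strictly pseudoconvex.
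\end{theorem}

\noindent\textbf{Other topological types.}
The same barriers show that this symmetry allows no other topology.

\begin{theorem}\label{thm:top}
Every closed connected rotational hypersurface with constant $K$ is generated, after scaling, by a fundamental arc, and so is an immersed sphere. In particular, there is no rotational immersion of $\S^1\times\S^1\times\S^1$ or $\S^1\times\S^2$ into $\C^2$ with constant Levi curvature.
\end{theorem}

Producing immersed spheres from a looping curve in a two-dimensional orbit space is the idea of \cite{HTY,Hs}, and the reduction of the Levi equation under this symmetry is that of \cite{HL06,HL08}. The Levi operator degenerates at a circle axis, where its behaviour differs from that of the mean curvature: a profile which fails to loop is trapped, and never forms an unduloid neck. Our counting argument uses this trap. We prove the theorems in Sections \ref{sec:spheres} and \ref{sec:top}.

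\subsection*{Open questions and outlook}

For $k\ge1$ the immersions $X_k$ have self-intersections. We therefore do \emph{not} decide Alexandrov's form of the question, which concerns embedded hypersurfaces. Theorem \ref{thm:main} does show that the sphere theorem of \cite{HL06} is false for immersions with the same symmetry, and that any general sphere theorem in $\C^2$ must use embeddedness or some similar global hypothesis. It would be interesting to know whether analogues of Wente's tori exist with less symmetry. We also expect, but do not prove, the following.

\begin{conj}
For each $n\ge1$ and $k\ge0$ there is exactly one fundamental arc of order $k$.
\end{conj}

\section{Looped spheres}\label{sec:spheres}

Throughout we put $m=2n-2\ge0$ and normalise $2nK=1$. A dilation at the end gives $K=1$.

\subsection{The fundamental arc}

\subsubsection{ODE formulation}

Let $(x(t),y(t))$ be a unit speed curve in the open quadrant, with $x'=-\sin\theta$ and $y'=\cos\theta$. We abbreviate $c=\cos\theta$ and $s=\sin\theta$. The curve generates
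\[
X(t,\zeta,\omega)=(x\zeta,\,y\omega),\qquad \nu=(c\,\zeta,\,s\,\omega),\qquad \zeta\in\S^1\subset\C,\quad\omega\in\S^{2n-1}\subset\C^n .
\]
The principal curvatures are $\theta'$, $c/x$ and $s/y$, the last with multiplicity $2n-1$. Since $J\nu=(c\,i\zeta,\,s\,i\omega)$, we have $\langle SJ\nu,J\nu\rangle=c^3/x+s^3/y$. By \eqref{eq:K}, the equation $2nK=1$ becomes
\begin{equation}\label{eq:ode}
x'=-s,\qquad y'=c,\qquad \theta'=1-\frac{cs^2}{x}-\frac{(m+c^2)s}{y}.
\end{equation}
For $\mu\ge0$ set
\[
f_\mu(r,u)=1-\frac{(\mu+1-u^2)u}{r},
\]
so that
\begin{equation}\label{eq:diff}
f_\mu(r,u)-f_\mu(r,v)=-\frac{\mu+1-u^2-uv-v^2}{r}\,(u-v).
\end{equation}
With the notation
\[
\ell=f_m(y,s),\qquad g=\frac{(m+c^2)s^2}{y}\ge0,
\]
every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:cs}
\theta'=\ell-\frac{cs^2}{x},\qquad s'=c\,f_m(y,s)-\frac{c^2s^2}{x},\qquad c'=-s\,f_0(x,c)+g,
\end{equation}
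and, wherever $s\ne0$,
\begin{equation}\label{eq:cot}
(x\cot\theta)'=-\frac{x\ell}{s^2}.
\end{equation}

\begin{definition}[Fundamental arc]
A \emph{fundamental arc of order $k$} is a solution of \eqref{eq:ode} on a bounded interval $(0,T)$ which extends smoothly to $[0,T]$ with
\[
(x,y,\theta)(0)=(a,0,0),\qquad (x,y,\theta)(T)=\Big(0,\,b,\,2\pi k+\frac\pi2\Big)
\]
for some $a,b>0$.
\end{definition}

The quarter circle of radius $2n$ is a fundamental arc of order $0$.

\subsubsection{Regularity at the axes}

The system is singular on both axes. One lemma covers all the cases we need.

\begin{lemma}\label{lem:sing}
Let $\mu\ge0$ and $b>0$. Let $G(\rho,z,h)$ be real analytic near $\{0\}\times\R\times\{b\}$, with $G(0,z,h)$ independent of $z$. Then
\begin{equation}\label{eq:sing}
\frac{dh}{dr}=-rz,\qquad r\frac{dz}{dr}+(\mu+2)z=G(r^2,z,h)
\end{equation}
has exactly one germ of solution, for small $r>0$, with $z$ bounded and $h\to b$ as $r\to0$. It is an analytic function of $(r^2,b)$, and $z(0)=G(0,0,b)/(\mu+2)$.
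\end{lemma}

\begin{proof}
For bounded $z$ the problem is equivalent to
\[
z(r)=\int_0^1\tau^{\mu+1}G\big(\tau^2r^2,z(\tau r),h(\tau r)\big)\,d\tau,\qquad
h(r)=b-r^2\int_0^1\tau\,z(\tau r)\,d\tau .
\]
This gives the value of $z(0)$. Substituting the second formula into the first gives a fixed point equation for $z$. Since $\partial_zG=O(\rho)$, its Lipschitz constant on $|r|\le\varepsilon$ is $O(\varepsilon^2)$. For small $\varepsilon$ it is therefore a contraction on a ball about the constant $z(0)$. This holds both for continuous functions of $r\in[0,\varepsilon]$ and for bounded holomorphic functions of $(r^2,b)$ on a small polydisc. The first gives uniqueness and the second gives analyticity.
\end{proof}

\begin{corollary}\label{cor:axes}
\begin{enumerate}
\item[(i)] For each $a>0$ there is a unique solution $\gamma_a$ of \eqref{eq:ode} which is smooth up to $t=0$ and has $(x,y,\theta)(0)=(a,0,0)$. It is analytic in $(t,a)$, with $x$ even and $y$ odd in $t$, and $\theta'(0)=1/(m+2)$.
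\item[(ii)] Suppose that a solution satisfies $x\to0$, $y\to b\in(0,\infty)$, $s\to1$ and $c=O(x)$ as $t\nearrow T$. Then it extends analytically across $T$, with $x$ odd and $y$ even in $t-T$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $r=y$, $h=x$ and $\tan\theta=rz$. Then \eqref{eq:ode} becomes \eqref{eq:sing} with $\mu=m$ and
\[
G=(1+\rho z^2)^{3/2}-\rho z^2/h-m\rho z^3 .
\]
For (ii), take $r=x$, $h=y$ and $\cot\theta=rz$, so that $z$ is bounded. By \eqref{eq:cot} we obtain \eqref{eq:sing} with $\mu=0$ and
\[
G=(1+\rho z^2)^{3/2}-\big(m+(m+1)\rho z^2\big)/h .
\]
In each case the curve is the graph of an even analytic function, and we return to arc-length.
\end{proof}

We continue $\gamma_a$ to the maximal interval $(0,T(a))$ on which $x,y>0$. On compact subintervals it depends continuously on $a$.

\subsubsection{The base arcs}

If the other axis is moved to infinity, the last terms in the equations for $s$ and $c$ in \eqref{eq:cs} disappear. What remains is $ds/dy=f_m(y,s)$ and $dc/dx=f_0(x,c)$.

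\begin{lemma}[Base arcs]\label{lem:base}
For each $\mu\ge0$ there are $r_\mu>0$ and an analytic function $\sigma_\mu:[0,r_\mu]\to[0,1]$ with
\[
\sigma_\mu'=f_\mu(r,\sigma_\mu),\qquad \sigma_\mu(0)=0,\qquad\sigma_\mu(r_\mu)=1,\qquad 0<\sigma_\mu'\le1 .
\]
\end{lemma}

\begin{proof}
The substitution $\sigma=rz/\sqrt{1+r^2z^2}$ gives the second equation of \eqref{eq:sing} with $G=(1+\rho z^2)^{3/2}-\mu\rho z^3$. So there is an analytic solution with $\sigma(0)=0$ and $\sigma'(0)=1/(\mu+2)$.

Suppose $\sigma'$ has a first zero while $\sigma\le1$. There $(\mu+1-\sigma^2)\sigma=r$, so $\sigma''=1/r>0$. This is impossible, because $\sigma'>0$ just before. Hence $\sigma$ increases. While $\sigma\le1$ we have $\sigma'\le1$, and also $\sigma'\ge\frac12$ once $r\ge2(\mu+1)$. Thus $\sigma$ reaches $1$.
\end{proof}

We continue $\sigma_\mu$ slightly beyond $r_\mu$, where it exceeds $1$, and we set
\[
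\ell_0=\min_{[0,r_m]}\sigma_m'\in(0,1].
\]

\subsection{Two barriers and a comparison}

The first base arc separates our solutions from the profiles which would form a neck or a cusp at $y=0$.

\begin{lemma}\label{lem:ybar}
Along every $\gamma_a$, for $t>0$, we have $s<\sigma_m(y)$ whenever $y\le r_m$. Moreover $\ell\ge\ell_0$. Consequently $\theta$ meets each multiple of $\pi/2$ at most once, and does so with $\theta'>0$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_m(y)$ and $F=\sigma-s$. By \eqref{eq:diff} and \eqref{eq:cs},
\begin{equation}\label{eq:F}
F'=-\frac cy\,\big(m+1-s^2-s\sigma-\sigma^2\big)F+\frac{c^2s^2}{x}.
\end{equation}
Suppose $F(t_1)\le0$. The inhomogeneous term in \eqref{eq:F} is non-negative, so $F\le0$ persists backwards in time for as long as $F$ is defined. Since $F\le0$ forces $y\le r_m$, it persists on all of $(0,t_1]$. For small $t>0$ the coefficient of $F$ in \eqref{eq:F} is negative and $cs\neq0$, so $F'>0$. As $F(0)=0$, this is a contradiction.

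If $s\le0$, then $\ell\ge1$. If $s>0$, then $y>r:=\sigma_m^{-1}(s)$ by what we have just proved, and so $\ell=f_m(y,s)\ge f_m(r,s)=\sigma_m'(r)\ge\ell_0$. Finally, $\theta'=\ell$ whenever $cs=0$.
\end{proof}

The second base arc bounds a trap. Define the open set of states
\[
\ST=\{(x,y,\theta):\ 0<x<r_0,\ y>0,\ \cos\theta>\sigma_0(x)\}.
\]

\begin{lemma}[The trap]\label{lem:trap}
A solution of \eqref{eq:ode} which enters $\ST$ remains there. In particular, from then on $y$ increases and $|\theta-2\pi j|<\pi/2$ for a fixed $j\in\Z$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_0(x)$ and $E=\sigma-c$. By \eqref{eq:diff} and \eqref{eq:cs},
\begin{equation}\label{eq:E}
E'=\frac sx\,\big(1-c^2-c\sigma-\sigma^2\big)E-g .
\end{equation}
Since $g\ge0$, the inequality $E<0$ persists forwards in time for as long as $E$ is defined, and it forces $x<r_0$. In $\ST$ we have $c>0$.
\end{proof}

The next lemma compares the two sides of a loop. It is uniform in how closely the loop approaches the axis $x=0$.

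\begin{lemma}[Comparison across a loop]\label{lem:loop}
Consider a solution of \eqref{eq:ode} with $c(t_0)=-1$, with $s>0$ on $(t_-,t_0)$ and $s<0$ on $(t_0,t_+)$. Regard $c$ as a function $c_-(x)$ on $[t_-,t_0]$, and as a function $c_+(x)$ on $[t_0,t_+]$. Then
\[
c_+(x)>c_-(x)\qquad\text{for }\ x(t_0)<x\le\min\{x(t_-),x(t_+)\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cs}, $dc_\pm/dx=f_0(x,c_\pm)\pm g/|s|$. The difference $e=c_+-c_-$ vanishes at $x(t_0)$ and satisfies $de/dx=Be+P$. Here $B$ is bounded by \eqref{eq:diff}, while $P\ge0$, and $P>0$ just to the right of $x(t_0)$. An integrating factor gives the claim.
\end{proof}

\subsection{An abundance of turning angles}

For $j\ge0$ we define two sets of shooting parameters:
\begin{align*}
U_j&=\{a>0:\ \gamma_a\text{ enters }\ST\text{ with }|\theta-2\pi j|<\pi/2\},\\
R_j&=\{a>0:\ \gamma_a\text{ is a fundamental arc of order $j$ and never enters }\ST\}.
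\end{align*}
Each $U_j$ is open, and $(0,r_0)\subset U_0$. By Lemmas \ref{lem:ybar} and \ref{lem:trap},
\begin{equation}\label{eq:bound}
0<\theta<2\pi j+\frac\pi2\quad\text{on }(0,T(a)),\qquad\text{for all }a\in U_j\cup R_j .
\end{equation}

First we show that these are the only possibilities when the total turning is finite.

\begin{proposition}\label{prop:dich}
If $\theta$ is bounded along $\gamma_a$, then $a\in U_j\cup R_j$ for some $j\ge0$.
\end{proposition}

\begin{proof}
Assume that $\gamma_a$ never enters $\ST$, and write $T=T(a)$. By Lemma \ref{lem:ybar}, $c$ and $s$ have fixed strict signs near $T$, so $x$ and $y$ are eventually monotone. If $T<\infty$, then one of them tends to $0$, since otherwise the solution would extend. We consider the four sign patterns.

\smallskip
\emph{Case $c>0$, $s<0$.} Both $x$ and $y$ increase, so $T=\infty$. Moreover $\theta'\ge1-|s|/x=1-(\log x)'$, and $x$ grows at most linearly. Hence $\theta\to\infty$, a contradiction.

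\smallskip
\emph{Case $c<0$, $s<0$.} Here $\theta'\ge1$, so $T<\infty$. As $x$ increases, we must have $y\to0$. The positive function $v=y\tan\theta$ satisfies
\[
v'=\frac y{c^2}\Big(1-\frac{cs^2}x\Big)-\frac{ms}{c^2}\ge\frac y{c^2},
\qquad\text{so}\qquad
-\frac{dv}{dy}\ge\frac y{|c|^3}\ge\frac{v^3}{y^2}.
\]
Thus $d(v^{-2})/dy\ge2/y^2$. This makes $v^{-2}$ negative as $y\to0$, a contradiction.

\smallskip
\emph{Case $c<0$, $s>0$.} Here $(x+y)'\le-1$, so $T<\infty$. By \eqref{eq:cot} and Lemma \ref{lem:ybar}, the positive function $v=-x\cot\theta$ satisfies
\[
-\frac{dv}{dx}=\frac{x\ell}{s^3}\ge\ell_0\frac{v^3}{x^2}.
\]
As in the previous case, $x$ cannot tend to $0$. So $y\to0$. Since $0<s<\sigma_m(y)$, the function $F$ in \eqref{eq:F} is positive and tends to $0$. But near $T$ its coefficient in \eqref{eq:F} is positive, so $F$ increases. This is a contradiction.

\smallskip
\emph{Case $c>0$, $s>0$.} Now $y$ increases and $x$ decreases. If $x$ had a positive lower bound, then $T=\infty$, and \eqref{eq:cot} would force $x\cot\theta$ to become negative. So $x\to0$. Because the arc avoids $\ST$, near $T$ we have $0<c\le\sigma_0(x)\le x$. Hence $s\to1$, $T<\infty$, and $y$ has a finite positive limit. By Corollary \ref{cor:axes}(ii), $\gamma_a$ is a fundamental arc.
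\end{proof}

The main step is that a small perturbation of a fundamental arc gains at most one turn.

\begin{proposition}\label{prop:one}
Every $a_0\in R_j$ has a neighbourhood contained in $U_j\cup R_j\cup U_{j+1}$.
\end{proposition}

\begin{proof}
Let $(0,b)$ be the endpoint of $\gamma_{a_0}$. Fix the constants
\[
x_1=\frac{r_0}2,\qquad c_0=\frac12\sigma_0\Big(\frac{x_1}2\Big),\qquad c_1=\sigma_0(x_1),\qquad s_1=\sqrt{1-c_1^2},
\]
\[
C=e^{3x_1^2/2},\qquad Y=b+1+\frac{2x_1c_1}{s_1},
\]
and choose $\delta_0>0$ with
\begin{equation}\label{eq:delta}
\delta_0<\min\Big\{\frac{x_1}2,\ \frac{c_0}C,\ \frac{x_1c_0^2s_1}{2CY}\Big\}.
\end{equation}
There is a time $t_1<T(a_0)$ at which $\gamma_{a_0}$ satisfies
\[
x<\delta_0,\qquad y<b+1,\qquad 2\pi j<\theta<2\pi j+\frac\pi2 .
\]
The same inequalities hold for $\gamma_a(t_1)$ when $a$ is near $a_0$. Suppose that such an $a$ does not belong to $U_j\cup R_j\cup U_{j+1}$, and put $\delta=x(t_1)$.

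By Proposition \ref{prop:dich}, $\theta$ reaches $2\pi(j+1)$ at some time $t_3>t_1$. On $[t_1,t_3]$ the arc avoids $\ST$, since otherwise $a\in U_j\cup U_{j+1}$. As $c(t_3)=1$, it follows that $x(t_3)\ge r_0$.

On $[t_1,t_3]$ the function $x$ decreases until $\theta=2\pi j+\pi$, and then increases. Let $t_2$ be the time at which the increasing branch reaches $x_1$. On $[t_1,t_2]$ we have $c\le\sigma_0(x)\le c_1$, and therefore $y'\le(c_1/s_1)|x'|$. The total variation of $x$ on this interval is at most $2x_1$, so $y\le Y$ there.

Now consider the increasing branch for $\delta\le x\le x_1$. By Lemma \ref{lem:loop}, at $x=\delta$ it has $c>c(t_1)>0$. By Lemma \ref{lem:ybar}, $c$ then stays positive until time $t_3$. So $0<c\le\sigma_0(x)\le x$, and $E=\sigma_0(x)-c$ satisfies $E\ge0$ and $E(\delta)\le\delta$. Dividing \eqref{eq:E} by $x'=|s|$ gives
\begin{equation}\label{eq:gain}
\frac{dE}{dx}\le 3xE-\frac{c^2s_1}{Y}.
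\end{equation}
In particular $E\le C\delta\le c_0$, so $c\ge c_0$ on $[x_1/2,x_1]$. Multiplying \eqref{eq:gain} by $e^{-3x^2/2}$ and integrating from $\delta$ to $x_1$, we obtain
\[
0\le C^{-1}E(x_1)\le\delta-\frac{x_1c_0^2s_1}{2CY}.
\]
This contradicts \eqref{eq:delta}.
\end{proof}

We can now produce fundamental arcs of every order.

\begin{proposition}\label{prop:all}
The set $R_k$ is non-empty for every $k\ge0$.
\end{proposition}

\begin{proof}
Let
\[
V_k=\bigcup_{j\le k}U_j\ \cup\ \bigcup_{j<k}R_j .
\]
This set contains $(0,r_0)$, and it is open by Proposition \ref{prop:one}.

We claim that it is bounded. Put $x_*=\max\{r_0,2/\ell_0\}$, and take $a\in V_k$ with $a>x_*$. The arc $\gamma_a$ reaches $x=x_*$, and it needs time at least $a-x_*$ to do so. Until then $\theta'\ge\ell_0-1/x\ge\ell_0/2$. By \eqref{eq:bound},
\[
a\le x_*+\frac{(4k+1)\pi}{\ell_0}.
\]

Let $a_k=\sup V_k$. By \eqref{eq:bound} and continuous dependence, $0\le\theta\le2\pi k+\pi/2$ along $\gamma_{a_k}$. Proposition \ref{prop:dich} then gives $a_k\in U_j\cup R_j$ for some $j\le k$. Since $V_k$ is open, $a_k\notin V_k$. Therefore $a_k\in R_k$.
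\end{proof}

\subsection{Reflection and proof of Theorem \ref{thm:main}}

\subsubsection{Closing the arc}

Let $(x,y,\theta):[0,T]\to\R^3$ be an arc with parameter in $R_k$. By Corollary \ref{cor:axes}, its reflections in the two axes join to form a closed analytic plane curve, of rotation index $4k+1$. Define
\begin{equation}\label{eq:X}
X(\cos\varphi\,\zeta,\ \sin\varphi\,\omega)=\big(x(t)\zeta,\ y(t)\omega\big),\qquad t=\frac{2T\varphi}\pi,\quad 0\le\varphi\le\frac\pi2 .
\end{equation}
Near $t=0$, the function $x$ is even and positive, while $y$ is odd with $y'(0)=1$. Near $t=T$ their roles are exchanged. Hence \eqref{eq:X} is an analytic immersion of $\S^{2n+1}$. It satisfies $2nK=1$ for $0<t<T$, and therefore everywhere by continuity.

\subsubsection{Geometric distinctness}

\begin{lemma}\label{lem:gauss}
The smallest fibre of the Gauss map of \eqref{eq:X} has $4k+1$ points.
\end{lemma}

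\begin{proof}
Let $(u,v)\in\C\times\C^n$ be a unit vector with $u,v\ne0$. Since $\nu=(c\,\zeta,s\,\omega)$, its preimages correspond bijectively to the times $t$ with $|s(t)|=|v|$. The angle $\theta$ crosses $4k+1$ consecutive intervals of length $\pi/2$, so there are at least $4k+1$ such times.

The zeros of $s$ are $t=0$ and exactly $2k$ interior times, and $\theta'>0$ at each of them by Corollary \ref{cor:axes} and Lemma \ref{lem:ybar}. So for small $|v|$ there are exactly $4k+1$ preimages.

If $u=0$ or $v=0$, then the fibre is a single point when $k=0$, and contains a circle when $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an arc in $R_k$ by Proposition \ref{prop:all}, and let $X_k=X/(2n)$ with $X$ as in \eqref{eq:X}. Then $K\equiv1$. The number in Lemma \ref{lem:gauss} is invariant under similarities and reparametrisations, and it equals $1$ for the round sphere. When $n=1$, the only eigenvalue of the Levi form is $K$, so $X_k$ is strictly pseudoconvex.
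\end{proof}

\begin{remark}
For $k\ge1$ the immersion $X_k$ is not an embedding. If it were, the reflected profile would be a simple closed plane curve of rotation index $4k+1$, which is impossible.
\end{remark}

\section{Other topological types}\label{sec:top}

We exclude closed profile curves first, and then arcs which begin on the axis $x=0$.

\subsection{Closed profile curves}

\begin{lemma}\label{lem:noclosed}
No solution of \eqref{eq:ode} traces a closed curve in the open quadrant.
\end{lemma}

\begin{proof}
Whenever $s=0$ we have $\theta'=1$. On a closed curve $x$ is periodic, so $s=-x'$ has infinitely many zeros, and $\theta$ passes through the multiples of $\pi$ in increasing order. Let $t_-<t_+$ be consecutive times with $\theta\in2\pi\Z$, and apply Lemma \ref{lem:loop}. If $x(t_+)\ge x(t_-)$, then
\[
c_+\big(x(t_-)\big)>c_-\big(x(t_-)\big)=1,
\]
which is absurd. So the successive local maxima of $x$ strictly decrease, contradicting periodicity.
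\end{proof}

\subsection{Arcs and proof of Theorem \ref{thm:top}}

\begin{lemma}\label{lem:noend}
A solution of \eqref{eq:ode} which enters $\ST$ cannot end orthogonally on either axis. A solution which starts orthogonally from a point $(0,b)$ with $b>0$ enters $\ST$.
\end{lemma}

\begin{proof}
In $\ST$ the function $y$ increases, so the solution cannot end on $y=0$. If it ended orthogonally on $x=0$, then $c\to0$, $s\to1$ and $E\to0$. But $E<0$, and near the endpoint \eqref{eq:E} gives $E'<0$. This is a contradiction.

Now let a solution start orthogonally from $(0,b)$ at $t=0$. Then $s\to-1$, $c\to0$ and $E\to0$ as $t\searrow0$. Suppose it avoids $\ST$. For small $t>0$ we then have $E\ge0$, and \eqref{eq:E} gives $E'\le-g\le0$. Thus $E\equiv0$ and $g\equiv0$ for small $t$. However, $E=0$ means $c=\sigma_0(x)>0$, which makes $g>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
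At a point farthest from the origin the shape operator is definite, so $K\ne0$. After choosing the orientation and scaling, we have $2nK=1$, and the profile solves \eqref{eq:ode}. By Lemma \ref{lem:noclosed} it is an arc with both ends on the axes. By Lemma \ref{lem:noend} it starts on $y=0$ and avoids $\ST$. It is therefore some $\gamma_a$, with $\theta$ bounded, and Proposition \ref{prop:dich} shows that it is a fundamental arc. The hypersurface is the immersed sphere \eqref{eq:X}.
\end{proof}

\end{document}
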